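\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A critical phase and exact critical curves\\ in disordered 2D Chern insulators}
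\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delocalized states of a disordered 2D Chern insulator are expected to lie on curves in the energy-disorder plane and to disappear at strong disorder. We prove that this can fail completely for an i.i.d.\ potential. The spectrally flattened Haldane model with symmetric Bernoulli disorder is dynamically delocalized at every energy of its spectrum and at every disorder strength. In each energy window, its mean square displacement is at least diffusive, up to a logarithm, along a sequence of times. We also find exact curves of delocalization for a finite-range Chern insulator: the semicircle $E^2+\la^2=1$ for Cauchy disorder, and the hyperbola $E^2-\la^2=1$ for Bernoulli disorder. The proofs rest on two sum rules for the Chern character which need no spectral gap and no regularity of the disorder.
\end{abstract}

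\section*{Introduction}

A Chern insulator is a two-dimensional lattice system whose Fermi projection carries a non-zero Hall conductance. The standard example is Haldane's model \cite{Hal}. In the presence of disorder, the Hall conductance is an integer, the Chern character, which stays constant in regions of localization \cite{BES,AG,RSB}. Localization must therefore break down somewhere between two regions with different integers. Germinet, Klein and Schenker \cite{GKS1} turned this observation into a lower bound on transport for random Landau Hamiltonians. Panati, Rojas-Molina and Rossi \cite{PRR} recently showed, for finite-range Chern insulators with regular disorder, that each path in the energy-disorder plane from a topological gap to the strong disorder regime meets a point of dynamical delocalization.

The expected phase diagram is much more precise, see \cite{Tan} and \cite[Fig.~1(a)]{PRR}. Each Chern band should contain isolated critical energies. As the disorder $\la$ grows, the critical energies of two bands should move towards each other and annihilate, tracing out a dome. Everything off this curve should be localized. The arguments just recalled leave two questions open. \emph{Is the delocalized set really thin? And where is it?} We know of no rigorous result on the first question for i.i.d.\ potentials. On the second, only enclosures and asymptotic statements seem to be available \cite{GKS2,PRR}.

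This article addresses both questions, for periodic Hamiltonians with an i.i.d.\ potential on every orbital.
\begin{itemize}
\item \emph{The delocalized set can be the whole spectrum.} For a flat-band Chern insulator with particle-hole symmetry, odd Chern number and symmetric Bernoulli disorder, no energy in the spectrum is localized, for any $\la>0$ (Theorem \ref{phase}). This includes the spectral edges and arbitrarily strong disorder. The mean square displacement in any energy window exceeds $t/(\log t)^{1+\eps}$ at arbitrarily large times.
\item \emph{Critical curves can be computed.} If $H_0$ is mapped to its own inverse by a lattice symmetry, there is an exact duality between weak and strong disorder, and its fixed points are not insulating (Theorem \ref{duality}). We exhibit a finite-range Chern insulator of this kind. With Cauchy disorder it is delocalized along a dome, the semicircle $E^2+\la^2=1$. With Bernoulli disorder it is delocalized along the hyperbola $E^2-\la^2=1$, hence at arbitrarily large $\la$ (Corollary \ref{checker}).
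\end{itemize}

To our knowledge, the first result gives the first interval of delocalized bulk energies for a short-range two-dimensional Anderson model. It may be compared with the preprint \cite{OAI}, which obtains pure point spectrum at every disorder for the Laplacian on $\Z^2$ with uniformly distributed potential. For the Laplacian with Bernoulli potential, localization holds near the spectral edges \cite{DS,LLZ} and, in two dimensions, at most energies when $\la$ is large \cite{Li}. Intervals of extended states of Chern insulators are known for operators with a boundary \cite{BW,BY}.

Several ideas used here come from earlier work. That a statistical symmetry can force a half-integer Hall conductance, and thereby criticality, is familiar in physics from the self-dual network model \cite{CC} and from statistical topological insulators \cite{FHEA}. Vijay and Fu \cite{VF} related the entanglement spectrum of a random bipartition to the plateau transition; their setting is close to the limit $\la\to\infty$ of our flat-band model. Criticality over a range of energies has been studied in physics for surfaces of three-dimensional systems \cite{SKF,ABD}. Our algebraic tools are the theory of two projections \cite{Halmos,ASS} and Haynsworth's inertia formula \cite{Hay}. Hermitian matrices of Laurent polynomials with constant determinant and non-trivial topology, like our finite-range model, appear in the theory of quantum cellular automata, see \cite{Haah}. Our contribution is to find such dualities in Anderson models on $\Z^2$ and to prove that they constrain the Chern character inside the spectrum.

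We state the limits of these results. We do not determine the spectral type in the critical phase, and we do not prove localization off the semicircle or the hyperbola. The flat-band model has exponentially decaying hopping, as flat Chern bands cannot have finite range \cite{CMST}. Both theorems rely on exact symmetries. In particular, they do not settle the conjecture for the original Haldane model with a regular single-site distribution.

Section \ref{setting} contains the setting, the theorems and the two examples. Section \ref{chern} collects properties of the Chern character. The sum rules are proved in Section \ref{sumrules} and the theorems in Section \ref{proofs}. Section \ref{examples} treats the examples, and the Appendix deals with unbounded potentials.

\section{Setting and main results}\label{setting}

{\bf Notation:} We work on $\ell^2(\Z^2;\C^n)$, with position operators $X_1,X_2$. The kernel of an operator $A$ consists of the $n\times n$ matrices $A(\ga,\xi)$, and $|A(\ga,\xi)|$ is the Hilbert--Schmidt norm. A \emph{potential} is a real operator which is diagonal in the canonical basis. A \emph{symmetry} is a self-adjoint operator with square $1$.

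\subsection{Ergodic setting}

We consider
\begin{equation*}
H_{\la,\omega}=H_0+\la V_\omega,\qquad \la>0,
\end{equation*}
under the following standing hypotheses.
\begin{enumerate}[label=$(\mathrm{H}_{\arabic*})$]
\item\label{H1} ({\bf periodicity}) $H_0$ is self-adjoint, commutes with translations, and has an exponentially decaying kernel.
\item\label{H2} ({\bf odd Chern number}) $0\notin\sigma(H_0)$, and the Chern number $N$ of $\chi_{(-\infty,0)}(H_0)$ is odd.
\item\label{H3} ({\bf i.i.d.\ disorder}) $V_\omega$ is the potential whose entries $\omega_{\ga,i}$, for $\ga\in\Z^2$ and $1\le i\le n$, are independent with a common distribution $\rho$ on $\R$.
\end{enumerate}
The \emph{Bernoulli} distribution is $\frac12(\delta_{-1}+\delta_1)$, and the \emph{Cauchy} distribution is $\pi^{-1}(1+v^2)^{-1}\di v$. Each of the two theorems uses one of the following conditions.
\begin{enumerate}[label=$(\mathrm{S}_{\arabic*})$]
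\item\label{S1} ({\bf flat bands and particle-hole symmetry}) $H_0^2=1$ and $\Theta H_0\Theta^{-1}=-H_0$, where $\Theta$ is complex conjugation followed by a constant diagonal unitary matrix on $\C^n$.
\item\label{S2} ({\bf self-inversion}) $H_0^{-1}=JH_0J^{-1}$, where either $J=1$ or $(J\psi)(\ga)=u\,\psi(-\ga)$ for a permutation matrix $u$.
\end{enumerate}

Let $\cN$ be the algebra of measurable, essentially bounded families $A=(A_\omega)$ which are covariant under translations. It has the norm $\norm{A}=\operatorname{ess\,sup}_\omega\norm{A_\omega}$, the finite trace $\cT(A)=\E[\Tr_{\C^n}A(0,0)]$, and the associated space $L^2(\cN)$ with norm $\norm{A}_2=\cT(A^*A)^{1/2}$. We put $\partial_jA=[X_j,A]$ and
\begin{equation*}
\norm{\nabla A}_2^2=\sum_{\ga\in\Z^2}|\ga|^2\,\E\big[|A(\ga,0)|^2\big],\qquad \cS=\{A\in\cN:\norm{\nabla A}_2<\infty\}.
\end{equation*}
Membership in $\cS$ is the Sobolev condition of \cite{BES}. The \emph{Chern character} of a projection $P\in\cS$ is
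\begin{equation*}
C(P)=2\pi\iu\,\cT\big(P\,[\partial_1P,\partial_2P]\big).
\end{equation*}
We usually omit $\omega$, and we write $P_{E,\la}=\chi_{(-\infty,E]}(H_\la)$ for the Fermi projection.

\subsection{Main results}

We use the notion of localization of \cite[Def.~1.2]{PRR}.

\begin{dfn}
$H_\la$ exhibits \emph{dynamical localization} (DL) at $E$ if there are an open interval $I\ni E$ and constants $c,\mu,\beta>0$ such that
\begin{equation}\label{DL}
\E\Big[\sup_{E'\in I}\Tr_{\C^n}\big(P_{E',\la}(\ga,0)^*P_{E',\la}(\ga,0)\big)^{1/2}\Big]\le c\,\eu^{-\mu|\ga|^\beta}\qquad\text{for all }\ga\in\Z^2.
\end{equation}
Otherwise it exhibits \emph{dynamical delocalization} (DD) at $E$.
\end{dfn}

Since the matrices $P_{E',\la}(\ga,0)$ are contractions, \eqref{DL} implies $P_{E',\la}\in\cS$ for all $E'\in I$. For a real function $g\in C_c^\infty(\R)$, the mean square displacement of a wave packet with energy profile $g$ is
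\begin{equation*}
m_{\la,g}(t)=\sum_{\ga\in\Z^2}|\ga|^2\,\E\Big[\big|\big(\eu^{-\iu tH_\la}g(H_\la)\big)(\ga,0)\big|^2\Big].
\end{equation*}

\begin{thm}[Critical phase]\label{phase}
Assume \ref{H1}--\ref{H3} and \ref{S1}, and let $\rho$ be the Bernoulli distribution. For $\la>0$ let
\begin{equation*}
\mathcal B_\la=\{E\in\R:\ |1-\la|<|E|<1+\la\}.
\end{equation*}
Then the following holds for every $\la>0$.
\begin{enumerate}
\item The almost sure spectrum of $H_\la$ is the closure of $\mathcal B_\la$, and $\norm{\nabla P_{E,\la}}_2=\infty$ for every $E\in\mathcal B_\la$. In particular, $H_\la$ exhibits DD at every point of its spectrum.
\item For every real $g\in C_c^\infty(\R)$ which does not vanish identically on $\mathcal B_\la$,
\begin{equation}\label{transport}
\int_1^\infty\frac{m_{\la,g}(t)}{t^2}\,\di t=\infty .
\end{equation}
Consequently $\displaystyle\limsup_{t\to\infty}\,m_{\la,g}(t)\,\frac{(\log t)^{1+\eps}}{t}=\infty$ for every $\eps>0$.
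\end{enumerate}
\end{thm}

Part 2 concerns the second moment, whereas the power-law bounds of \cite{GKS1,PRR} give growth only for moments of high order. For an isolated critical energy with localization length exponent $\nu$, scaling theory predicts the slower growth $t^{1-1/(2\nu)}$ \cite{SMK}, which \eqref{transport} excludes.

The second theorem uses a weak notion of insulator. Let
\begin{equation*}
\kappa(E,\eta)=\eta^2\sum_{\ga\in\Z^2}|\ga|^2\,\E\big[|(H-E-\iu\eta)^{-1}(\ga,0)|^2\big].
\end{equation*}
Up to a constant factor, this is the longitudinal Kubo conductivity of $H$ at relaxation rate $\eta$.

\begin{dfn}\label{insulating}
An energy $E$ is \emph{insulating} for a covariant self-adjoint operator $H$ if
\begin{equation*}
\textup{(a)}\ \ \chi_{\{E\}}(H)=0\ \text{a.s.},\qquad
\textup{(b)}\ \ \chi_{(-\infty,E]}(H)\in\cS,\qquad
\textup{(c)}\ \ \liminf_{\eta\downarrow0}\kappa(E,\eta)=0 .
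\end{equation*}
The point $(E,\la)$ is insulating if $E$ is insulating for $H_\la$. Two points $(E,\la)$ and $(E',\la')$ are \emph{dual} if, for a random variable $v$ with distribution $\rho$, we have $\la v-E\ne0$ a.s.\ and $(\la v-E)^{-1}$ has the same distribution as $\la'v-E'$.
\end{dfn}

\begin{thm}[Duality and critical points]\label{duality}
Assume \ref{H1}--\ref{H3} and \ref{S2}.
\begin{enumerate}
\item If $(E,\la)$ and $(E',\la')$ are dual and both insulating, then
\begin{equation*}
C(P_{E,\la})+C(P_{E',\la'})=N .
\end{equation*}
\item A point $(E,\la)$ which is dual to itself is not insulating. If, in addition, $E$ is almost surely not an eigenvalue of $H_\la$, then $H_\la$ exhibits DD at $E$. This additional condition holds whenever $\rho$ has no atoms.
\end{enumerate}
\end{thm}

\subsection{Two examples: the flat Haldane model and a checkerboard model}

Let $H_{\rm Hal}$ be the Haldane Hamiltonian on $\ell^2(\Z^2;\C^2)$ with hopping energies $t_1,t_2>0$, flux $\phi=\pm\pi/2$ and on-site energy $M=0$, see \cite[Sect.~1.3]{PRR}. It has a gap at zero with Chern number $\mp1$. Its flattening $\sgn(H_{\rm Hal})$ has the same Fermi projection.

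\begin{crl}\label{haldane}
Let $H_0=\sgn(H_{\rm Hal})$. With Bernoulli disorder, all conclusions of Theorem \ref{phase} hold. With Cauchy disorder, $H_\la$ exhibits DD at $E$ whenever $E^2+\la^2=1$.
\end{crl}

For the second example, let $x,y$ be the unit translations of $\ell^2(\Z^2)$ in the two positive coordinate directions. On $\ell^2(\Z^2;\C^2)$ define
\begin{equation}\label{cb}
H_{\rm cb}=\begin{pmatrix}s_1&q\\ q^*&s_2\end{pmatrix},\qquad
s_1=\frac{x-x^{-1}}{2\iu},\quad s_2=\frac{y-y^{-1}}{2\iu},\quad q=\frac{1+x+y-xy}{2}.
\end{equation}
This is a hopping operator on the checkerboard lattice, with all amplitudes of modulus $\frac12$.

\begin{crl}\label{checker}
The finite-range operator $H_0=H_{\rm cb}$ has the two bands $\pm[\sqrt2-1,\sqrt2+1]$, and $|N|=1$. The operator $H_\la$ exhibits DD at $E$ in each of the following cases:
\begin{enumerate}
\item $\rho$ is the Cauchy distribution and $E^2+\la^2=1$;
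\item $\rho$ is the Bernoulli distribution and $E^2-\la^2=1$;
\item $\rho$ has density proportional to $1/|v|$ on $\{a^{-1}\le|v|\le a\}$ for some $a>1$, and $(E,\la)=(0,1)$.
\end{enumerate}
At each of these points, either $\norm{\nabla P_{E,\la}}_2=\infty$ or $\liminf_{\eta\downarrow 0}\kappa(E,\eta)>0$. In the Cauchy case, the Chern characters at two insulating points related by inversion in the unit circle add up to $N$.
\end{crl}

Case 1 displays the conjectured dome: two delocalized energies start inside the bands at $E=\pm1$ and meet at $(E,\la)=(0,1)$. Case 2 satisfies hypotheses $(\mathrm P_1)$--$(\mathrm P_4)$ of \cite{PRR}. It shows that complete localization at strong disorder, \cite{AM} and \cite[Thm.~3.1]{PRR}, is false in that class without regularity of $\rho$. Case 3 also satisfies their regularity hypothesis $(\mathrm R_1)$, and gives the explicit value $\la^*=1$ in \cite[Thm.~1.6]{PRR}.

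\section{The Chern character of Sobolev projections}\label{chern}

\subsection{Functional calculus and quantization}

Let $\alpha^j_t(A)=\eu^{\iu tX_j}A\,\eu^{-\iu tX_j}$. Inspection of the kernels gives
\begin{equation}\label{quotient}
\norm{\partial_jA}_2=\sup_{t\ne0}|t|^{-1}\norm{\alpha_t^j(A)-A}_2 ,
\end{equation}
and for $A\in\cS$ the difference quotients converge to $\iu\,\partial_jA$ in $L^2(\cN)$. Hence the Leibniz rule holds, and $\cS$ is a Banach $*$-algebra with norm $\norm{A}+\norm{\nabla A}_2$. An element of $\cS$ which is invertible in $\cN$ is invertible in $\cS$. Everything below also applies to square matrices over $\cS$, by enlarging $n$.

We call \emph{Hamiltonian} an operator $H=M+W$, where $M=M^*\in\cS$ and $W$ is a covariant potential, possibly unbounded. It is \emph{gapped} if it has an inverse in $\cN$.

\begin{lemma}\label{lip}
If $A\in\cS$ is normal and $f$ is $L$-Lipschitz on its spectrum, then $\norm{\nabla f(A)}_2\le L\norm{\nabla A}_2$. If $H=M+W$ is a Hamiltonian and $f$ is bounded and $L$-Lipschitz on its spectrum, then $\norm{\nabla f(H)}_2\le L\norm{\nabla M}_2$.
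\end{lemma}

\begin{proof}
Let $B=\alpha^j_t(A)$, which has the same spectrum as $A$. The positive measure $\mu(I\times I')=\cT(\chi_I(A)\chi_{I'}(B))$ satisfies
\begin{equation*}
\norm{f(A)-f(B)}_2^2=\int|f(a)-f(b)|^2\,\di\mu\le L^2\int|a-b|^2\,\di\mu=L^2\norm{A-B}_2^2 .
\end{equation*}
Now use \eqref{quotient}. The same computation applies to $H$, because $\alpha^j_t(H)-H=\alpha_t^j(M)-M$ is bounded. In that case the last equality follows by exhausting $\R^2$ with bounded rectangles.
\end{proof}

\begin{prop}\label{props}
Let $P,P'\in\cS$ be projections.
\begin{enumerate}
\item \textup{(\cite{BES})} $C(P)$ is an integer.
\item $|C(P)|\le2\pi\norm{\nabla P}_2^2$. In particular, $C(P)=0$ if $P$ commutes with $X_1$ and $X_2$.
\item If $PP'=0$, then $C(P+P')=C(P)+C(P')$.
\item If $\norm{P-P'}<1$, then $C(P)=C(P')$.
\end{enumerate}
\end{prop}

\begin{proof}
Part 1 is the quantization theorem of Bellissard, van Elst and Schulz-Baldes for Sobolev projections over an ergodic probability space. Part 2 is the Cauchy--Schwarz inequality. Parts 3 and 4 are standard \cite{Con}, and we recall the argument.

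Set $\varphi(A,B,D)=\cT\big(A(\partial_1B\,\partial_2D-\partial_2B\,\partial_1D)\big)$. From the kernels we see that $\varphi(1,B,D)=0$ for all $B,D\in\cS$. Replacing $B$ by $AB$ shows that $\varphi$ is invariant under cyclic permutations.

If $PP'=0$, then $P\,\partial_jP'=-(\partial_jP)P'$ and $(\partial_jP')P=-P'\partial_jP$. These relations give $\varphi(P,P,P')+\varphi(P,P',P')=0$. By cyclicity, the mixed terms in $C(P+P')$ cancel.

If $\norm{P-P'}<1$, the projections $P_t=\chi_{(1/2,\infty)}((1-t)P+tP')$ form a smooth path in $\cS$, by the Riesz formula. The derivative of $\varphi(P_t,P_t,P_t)$ is $3\varphi(\dot P_t,P_t,P_t)$. It vanishes because $\dot P_t$, $\partial_1P_t$ and $\partial_2P_t$ are all off-diagonal with respect to $P_t$.
\end{proof}

\subsection{Gapped Hamiltonians and Schur complements}

For a gapped Hamiltonian $H$, Lemma \ref{lip} shows that $H^{-1}$ and $\chi_{(-\infty,0)}(H)$ belong to $\cS$. We set
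\begin{equation*}
c(H)=C\big(\chi_{(-\infty,0)}(H)\big).
\end{equation*}
By Proposition \ref{props}, $c$ is additive under direct sums and $c(-H)=-c(H)$. It is also constant along norm-continuous paths of invertible self-adjoint elements of $\cS$. The next lemma is the analogue of Haynsworth's inertia formula.

\begin{lemma}\label{schur}
\begin{enumerate}
\item Let $D$ be an invertible self-adjoint $k\times k$ matrix over $\cS$, and let $R$ be a column of $k$ elements of $\cS$. Suppose that $A$ and $A+R^*DR$ are gapped Hamiltonians. Then $Y=D^{-1}+RA^{-1}R^*$ is invertible, and
\begin{gather}
Y^{-1}=D-DR\,(A+R^*DR)^{-1}R^*D,\label{wood}\\
c(A+R^*DR)+c(Y)=c(A)+c(D).\label{inertia}
\end{gather}
\item Let $M=M^*\in\cS$ be invertible, and let $W$ be a covariant potential with no zero entry. If $M^{-1}+W^{-1}$ is gapped, then so is $M+W$, and
\begin{gather}
(M+W)^{-1}=M^{-1}-M^{-1}(M^{-1}+W^{-1})^{-1}M^{-1},\label{wood2}\\
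c(M+W)+c(M^{-1}+W^{-1})=c(M).\label{inertia2}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
We assume here that $A$, $W$ and $W^{-1}$ are bounded; the Appendix removes this restriction. Gaussian elimination shows that
\begin{equation*}
\begin{pmatrix}A&R^*\\R&-D^{-1}\end{pmatrix}\quad\text{is congruent to both}\quad
\begin{pmatrix}A&0\\0&-Y\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}A+R^*DR&0\\0&-D^{-1}\end{pmatrix},
\end{equation*}
through block triangular matrices over $\cS$ with identity diagonal blocks. This gives the invertibility of $Y$ and \eqref{wood}. Scaling the off-diagonal block of each triangular matrix to zero connects the three matrices through invertible self-adjoint ones. So they have the same value of $c$, which is \eqref{inertia}. Part 2 is the case $A=W^{-1}$, $D=M^{-1}$, $R=1$, since $c(W^{-1})=0$ and $c(M^{-1})=c(M)$.
\end{proof}

\section{Two sum rules}\label{sumrules}

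\subsection{Sums of two symmetries}

The first sum rule relates the top and the bottom of the spectrum.

\begin{prop}\label{sum1}
Let $Q,V\in\cS$ be symmetries, with $V$ commuting with $X_1$ and $X_2$. Let $H=Q+\la V$ and $|1-\la|<e<1+\la$. Let $I$ be $[e,\infty)$ or $(e,\infty)$, and put $\Pi_\pm=\chi_I(\pm H)$. If $\Pi_+$ and $\Pi_-$ belong to $\cS$, then
\begin{equation*}
C(\Pi_-)-C(\Pi_+)=c(Q).
\end{equation*}
\end{prop}

\begin{proof}
For symmetries $a,b$ write $a\circ b=\frac12(ab+ba)$. Since $(a-b)^2=2-2\,a\circ b$,
\begin{equation}\label{close}
a\circ b\ge-1+\delta\ \text{ for some }\delta>0\qquad\Longrightarrow\qquad\norm{a-b}<2 .
\end{equation}
The self-adjoint contraction $Z=Q\circ V$ commutes with both $Q$ and $V$, and
\begin{equation}\label{square}
H^2=1+\la^2+2\la Z=(1+\la Z)^2+\la^2(1-Z^2)=(\la+Z)^2+(1-Z^2).
\end{equation}
The projections $\Pi=\Pi_++\Pi_-$ and $\Pi_0=1-\Pi$ are functions of $H^2$, hence of $Z$. They therefore commute with $Q$ and $V$. Define $z_0$ by $e^2=1+\la^2+2\la z_0$. The assumption on $e$ says that $-1<z_0<1$. We have $Z\ge z_0$ on $\Ran\Pi$ and $Z\le z_0$ on $\Ran\Pi_0$.

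Let $\chi=\frac12(1+V)$ and consider
\begin{equation*}
p_-=\Pi_-+\Pi_0\chi,\qquad p_+=\Pi_++\Pi_0\chi .
\end{equation*}
Each is a sum of two orthogonal projections in $\cS$. On $\Ran\Pi$, the symmetries $1-2p_-$ and $2p_+-1$ both equal $H/|H|$. On $\Ran\Pi_0$ they equal $-V$ and $V$, respectively. Hence
\begin{equation*}
(1-2p_-)\circ Q=\frac{1+\la Z}{|H|}\,\Pi-Z\,\Pi_0,\qquad
(2p_+-1)\circ V=\frac{\la+Z}{|H|}\,\Pi+\Pi_0 .
\end{equation*}
Regard the two fractions as continuous functions of $Z\in[z_0,1]$. By \eqref{square}, they have modulus less than $1$ for $Z<1$, and they equal $1$ at $Z=1$. Thus their minima exceed $-1$. Also $-Z\ge-z_0>-1$ on $\Ran\Pi_0$. By \eqref{close},
\begin{equation*}
\big\lVert p_--\tfrac12(1-Q)\big\rVert<1,\qquad \norm{p_+-\chi}<1 .
\end{equation*}
Proposition \ref{props} now gives
\begin{equation*}
C(\Pi_-)+C(\Pi_0\chi)=c(Q),\qquad C(\Pi_+)+C(\Pi_0\chi)=C(\chi)=0 .
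\end{equation*}
Subtracting the two equations proves the claim.
\end{proof}

\subsection{Inversion of the hopping and of the potential}

The second sum rule extends \eqref{inertia2} to the case without a gap. The two operators are not unitarily equivalent, so their Fermi projections cannot be compared directly. Instead, we open a gap of size $\eta$ in one operator, carry this perturbation through the inversion, and show that the Chern character does not depend on how the gap was opened.

\begin{prop}\label{sum2}
Let $K=K^*\in\cS$ be invertible, and let $W$ be a covariant potential with no zero entry. Put
\begin{equation*}
H=K+W,\quad H'=K^{-1}+W^{-1},\quad P=\chi_{(-\infty,0]}(H),\quad P'=\chi_{(-\infty,0]}(H').
\end{equation*}
If $0$ is insulating for $H$ and $P'\in\cS$, then $C(P)+C(P')=c(K)$.
\end{prop}

\begin{proof}
Let $S=1-2P$ and $S'=1-2P'$; both lie in $\cS$. For $\eta>0$, the Hamiltonians $H+\eta S$ and $H'+\eta S'$ have inverses of norm at most $1/\eta$. Their negative spectral projections are $P$ and $P'$.

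\emph{Step 1: inversion.} For small $\eta$, the element $M_\eta=(K^{-1}+\eta S')^{-1}$ is well defined, and $M_\eta\to K$ in $\cS$ as $\eta\to0$. Thus $c(M_\eta)=c(K)$. Since $M_\eta^{-1}+W^{-1}=H'+\eta S'$, Lemma \ref{schur}(2) shows that $M_\eta+W$ is gapped, with
\begin{equation}\label{step1}
\norm{(M_\eta+W)^{-1}}=O(\eta^{-1}),\qquad c(M_\eta+W)+C(P')=c(K).
\end{equation}

\emph{Step 2: comparison with $H+\eta S$.} We have $M_\eta+W=(H+\eta S)+2\eta B_\eta$, where
\begin{equation*}
B_\eta=\frac{M_\eta-K}{2\eta}-\frac S2=-\frac12\,(KS'M_\eta+S)
\end{equation*}
is self-adjoint and converges in $\cS$ as $\eta\to0$. Apply Lemma \ref{schur}(1) with
\begin{equation*}
A=H+\eta S,\qquad D=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad R=\sqrt\eta\begin{pmatrix}1\\B_\eta\end{pmatrix}.
\end{equation*}
Here $R^*DR=2\eta B_\eta$ and $c(D)=0$. With $T_\eta=\eta(H+\eta S)^{-1}$ we obtain
\begin{equation}\label{step2}
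c(M_\eta+W)+c(Y_\eta)=C(P),\qquad
Y_\eta=D+\begin{pmatrix}T_\eta&T_\eta B_\eta\\B_\eta T_\eta&B_\eta T_\eta B_\eta\end{pmatrix}.
\end{equation}
By \eqref{wood} and \eqref{step1}, $\norm{Y_\eta^{-1}}$ stays bounded as $\eta\to0$. So $\chi_{(-\infty,0)}$ is Lipschitz on the spectrum of $Y_\eta$, uniformly in $\eta$. Lemma \ref{lip} and Proposition \ref{props}(2) give
\begin{equation}\label{small}
|c(Y_\eta)|\le\text{const}\cdot\norm{\nabla Y_\eta}_2^2 .
\end{equation}

\emph{Step 3: the error vanishes.} We have $T_\eta=S\,t_\eta$ with $t_\eta=\eta(|H|+\eta)^{-1}$. By condition (a) of Definition \ref{insulating}, the contractions $t_\eta$ tend to $0$ in $L^2(\cN)$. Since $\cN$ is dense in $L^2(\cN)$, it follows that
\begin{equation}\label{strong}
\norm{F\,t_\eta}_2+\norm{t_\eta F}_2\to0\qquad\text{for every }F\in L^2(\cN).
\end{equation}
For real $a,b$,
\begin{equation*}
\Big|\frac{\eta}{|a|+\eta}-\frac{\eta}{|b|+\eta}\Big|\le\frac{\eta\,|a-b|}{|a-\iu\eta|\,|b-\iu\eta|}=\Big|\frac{\eta}{a-\iu\eta}-\frac{\eta}{b-\iu\eta}\Big| .
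\end{equation*}
Thus $t_\eta$ is a $1$-Lipschitz function of the normal operator $\eta(H-\iu\eta)^{-1}$, and $\norm{\nabla t_\eta}_2^2\le\kappa(0,\eta)$ by Lemma \ref{lip}. By condition (c), this tends to $0$ along some sequence $\eta\to0$.

Expand $\partial_jY_\eta$ by the Leibniz rule. The terms containing $\partial_jt_\eta$ tend to $0$ in $L^2(\cN)$ along that sequence. The others contain $\partial_jS$ or $\partial_jB_\eta$ next to a factor $t_\eta$, as $S$ commutes with $t_\eta$. They tend to $0$ by \eqref{strong}, because $\partial_jB_\eta$ converges in $L^2(\cN)$. Hence $c(Y_\eta)\to0$ along the sequence, by \eqref{small}. On the other hand, \eqref{step1} and \eqref{step2} give $c(Y_\eta)=C(P)+C(P')-c(K)$ for all small $\eta$.
\end{proof}

\section{Proofs of Theorems \ref{phase} \& \ref{duality}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{phase}]
1. Both $H_0$ and $V_\omega$ are symmetries, so by \eqref{square} the spectrum lies in the closure of $\mathcal B_\la$. Let $E\in\mathcal B_\la$ and suppose that $P_{E,\la}\in\cS$. Put $e=|E|$. Take $I=[e,\infty)$ if $E<0$, and $I=(e,\infty)$ if $E>0$. In the notation of Proposition \ref{sum1}, $\Pi_-=P_{E,\la}$ in the first case and $\Pi_+=1-P_{E,\la}$ in the second. So one of $\Pi_\pm$ lies in $\cS$.

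The antiunitary $\Theta$ commutes with potentials and with $X_1,X_2$. By \ref{S1}, $\Theta H_{\la,\omega}\Theta^{-1}=-H_{\la,-\omega}$, and therefore
\begin{equation*}
\Theta\,\Pi_{-,\omega}\,\Theta^{-1}=\Pi_{+,-\omega}.
\end{equation*}
The map $\omega\mapsto-\omega$ preserves the probability measure. Hence $\norm{\nabla\Pi_+}_2=\norm{\nabla\Pi_-}_2$, and both projections lie in $\cS$. Moreover, $\Theta$ conjugates the purely imaginary number $\cT(\Pi_-[\partial_1\Pi_-,\partial_2\Pi_-])$, so $C(\Pi_+)=-C(\Pi_-)$. Proposition \ref{sum1} yields
\begin{equation*}
2\,C(\Pi_-)=N .
\end{equation*}
This is impossible, because $C(\Pi_-)$ is an integer and $N$ is odd. We conclude that $P_{E,\la}\notin\cS$ for all $E\in\mathcal B_\la$.

By Lemma \ref{lip}, the Fermi projection at an energy outside the almost sure spectrum lies in $\cS$. So the spectrum contains $\mathcal B_\la$, and hence its closure. Every open interval around a point of the spectrum meets $\mathcal B_\la$, which excludes \eqref{DL}.

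2. Write $H=H_\la$, and let $F_E=g(H)\,\eu^{H-E}P_{E,\la}$ for $E\in\R$. If $g(E)\neq0$, then $P_{E,\la}-F_E/g(E)=f(H)$, where
\begin{equation*}
f(u)=\Big(1-\frac{g(u)\,\eu^{u-E}}{g(E)}\Big)\chi_{(-\infty,E]}(u)
\end{equation*}
is bounded and Lipschitz. By Part 1 and Lemma \ref{lip}, $\norm{\nabla F_E}_2=\infty$ on the non-empty open set $\{E\in\mathcal B_\la:g(E)\ne0\}$. The spectral theorem gives
\begin{equation*}
\int_\R\eu^{-\iu tE}F_E\,\di E=\frac{\eu^{-\iu tH}g(H)}{1+\iu t}.
\end{equation*}
Apply Plancherel's theorem to each matrix element at $(\ga,0)$, multiply by $|\ga|^2$, sum, and take expectations. By Tonelli's theorem,
\begin{equation*}
\frac1{2\pi}\int_\R\frac{m_{\la,g}(t)}{1+t^2}\,\di t=\int_\R\norm{\nabla F_E}_2^2\,\di E=\infty .
\end{equation*}
The function $m_{\la,g}$ is even, since $\norm{\nabla A^*}_2=\norm{\nabla A}_2$. It is locally bounded by Lemma \ref{lip}. This proves \eqref{transport}. The last assertion follows because $t^{-1}(\log t)^{-1-\eps}$ is integrable at infinity.
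\end{proof}

\begin{rmk}
The proof uses only that $V_\omega$ is an on-site symmetry and that $-\Theta V_\omega\Theta^{-1}$ has the same distribution as $V_\omega$. For $n=2$ it therefore also covers a continuous disorder, namely classical magnetic impurities $V_\omega(\ga,\ga)=\vec n_\ga\cdot\vec\sigma$. Here $\vec\sigma$ are the Pauli matrices and the $\vec n_\ga$ are independent and uniform on the unit sphere.
\end{rmk}

For the second theorem we need to know that localized energies are insulating.

\begin{lemma}\label{DLins}
If $H_\la$ exhibits DL at $E$, and $E$ is almost surely not an eigenvalue, then $(E,\la)$ is insulating.
\end{lemma}

\begin{proof}
Only condition (c) needs proof. Almost surely, $P_{E',\la}\to P_{E,\la}$ strongly as $E'\to E$. By \eqref{DL} and dominated convergence,
\begin{equation*}
\eps(\delta)=\sup_{|E'-E|\le\delta}\norm{\nabla(P_{E',\la}-P_{E,\la})}_2\longrightarrow0\qquad\text{as }\delta\to0 .
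\end{equation*}
The function $f(u)=\eta/(u-E-\iu\eta)$ has total variation $\pi$. Let $h$ be the continuous function which is affine on $[E-\delta,E+\delta]$ and equals $f$ elsewhere. It is $\eta\delta^{-2}$-Lipschitz. The difference $k=f-h$ is supported in $[E-\delta,E+\delta]$ and has total variation at most $2\pi$. Since $\int k'=0$,
\begin{equation*}
k(H_\la)=-\int k'(E')\,(P_{E',\la}-P_{E,\la})\,\di E' .
\end{equation*}
With Lemma \ref{lip}, this gives $\kappa(E,\eta)^{1/2}\le2\pi\eps(\delta)+\eta\delta^{-2}\norm{\nabla H_0}_2$. Let $\eta\to0$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{duality}]
1. Take $K=H_0$ and $W=\la V_\omega-E$ in Proposition \ref{sum2}, so that $P=P_{E,\la}$. By \ref{S2},
\begin{equation*}
H'=H_0^{-1}+W^{-1}=J\,(H_0+J^{-1}W^{-1}J)\,J^{-1}.
\end{equation*}
The operator $J$ permutes the canonical basis. By the definition of dual points, the potential $J^{-1}W^{-1}J$ has the same distribution as $\la'V_\omega-E'$. Thus $P'$ has the same distribution as $JP_{E',\la'}J^{-1}$. Conjugation by $J$ either fixes both $X_1$ and $X_2$ or reverses both. In each case $P'\in\cS$ and $C(P')=C(P_{E',\la'})$. Proposition \ref{sum2} gives the claim.

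2. At a self-dual insulating point, Part 1 would give $2C(P_{E,\la})=N$, contradicting \ref{H2}. The statement on DD then follows from Lemma \ref{DLins}.

Finally, suppose that $\rho$ has no atoms. Fix all random variables except $\omega_{\ga,i}$. If $\psi,\psi'$ are eigenvectors with eigenvalue $E$ for the values $v,v'$ of this variable, then
\begin{equation*}
\la(v-v')\,\overline{\psi'(\ga,i)}\,\psi(\ga,i)=0 .
\end{equation*}
So there is at most one value of $\omega_{\ga,i}$ for which some such eigenvector is non-zero at $(\ga,i)$. This has probability zero. A countable union over $(\ga,i)$ shows that $E$ is almost surely not an eigenvalue.
\end{proof}

\section{Critical curves for the Haldane and checkerboard models}\label{examples}

We first determine the self-dual points of the three distributions.

If $v$ is Cauchy distributed, the distribution of $\la v-E$ is the harmonic measure of the upper half-plane seen from $z=-E+\iu\la$. The anticonformal map $w\mapsto1/\bar w$ preserves the half-plane and acts as $u\mapsto1/u$ on its boundary. So $(\la v-E)^{-1}$ is distributed according to the harmonic measure seen from $z/|z|^2$. In other words,
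\begin{equation}\label{inversion}
(E,\la)\quad\text{is dual to}\quad\frac{(E,\la)}{E^2+\la^2},
\end{equation}
and every point with $E^2+\la^2=1$ is self-dual.

In the Bernoulli case, the two equally likely values $\pm\la-E$ have product $E^2-\la^2$. They are reciprocal when $E^2-\la^2=1$. For the distribution in Corollary \ref{checker}(3), the point $(0,1)$ is self-dual because the measure $\di v/|v|$ is invariant under $v\mapsto1/v$.

\begin{proof}[Proof of Corollary \ref{haldane}]
The Bloch symbol of $\sgn(H_{\rm Hal})$ is real analytic, which gives \ref{H1}, and \ref{H2} holds with $N=\mp1$. For $\phi=\pm\pi/2$ and $M=0$, the matrix elements of $H_{\rm Hal}$ between the two sublattices are real, and those within a sublattice are purely imaginary. Hence complex conjugation followed by $\operatorname{diag}(1,-1)$ reverses the sign of $H_{\rm Hal}$, and also that of $\sgn(H_{\rm Hal})$. This is \ref{S1}. Condition \ref{S2} holds with $J=1$. Theorems \ref{phase} and \ref{duality} now apply.
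\end{proof}

\begin{proof}[Proof of Corollary \ref{checker}]
\emph{Self-inversion.} Expanding the product gives $4qq^*=4-(x-x^{-1})(y-y^{-1})$, that is, $qq^*=1+s_1s_2$. The entries of \eqref{cb} commute, so
\begin{equation}\label{cbinv}
H_{\rm cb}^{-1}=\begin{pmatrix}-s_2&q\\q^*&-s_1\end{pmatrix}.
\end{equation}
The reflection $\ga\mapsto-\ga$ sends $s_j$ to $-s_j$ and exchanges $q$ with $q^*$. Followed by the exchange of the two orbitals, it maps \eqref{cb} to \eqref{cbinv}. This is \ref{S2}.

\emph{Bands and Chern number.} In the Fourier representation put $x=\eu^{\iu k_1}$ and $y=\eu^{\iu k_2}$. The symbol has determinant $-1$ and trace $2r$, where $r=\frac12(\sin k_1+\sin k_2)$ ranges over $[-1,1]$. Its eigenvalues $r\pm\sqrt{1+r^2}$ fill the stated bands. Up to sign, $N$ is the degree of the map $d/|d|$ from the torus to the sphere, where
\begin{equation*}
d=\big(\operatorname{Re}q,\ \operatorname{Im}q,\ \tfrac12(\sin k_1-\sin k_2)\big).
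\end{equation*}
Since $|q|^2=1+\sin k_1\sin k_2$, the only preimage of $(0,0,1)$ is $k=(\pi/2,-\pi/2)$. There $\partial q/\partial k_1=-(1+\iu)/2$ and $\partial q/\partial k_2=(1-\iu)/2$ are linearly independent over $\R$. Hence $|N|=1$.

\emph{Absence of an eigenvalue at $E$.} In all three cases the potential $W=\la V_\omega-E$ almost surely has no zero entry. We claim that $(H_{\rm cb}+W)\psi=0$ then has no non-zero solution with finite support. Such a solution would satisfy both
\begin{equation*}
H_{\rm cb}\psi=-W\psi\qquad\text{and}\qquad H_{\rm cb}^{-1}W\psi=-\psi .
\end{equation*}
Let $\ga_1=m$ be the rightmost column which meets the support, and let $\psi_1,\psi_2$ be the two components of $\psi$ on it. Evaluate the equations on the column $\ga_1=m+1$, where only the terms containing $x$ contribute. By \eqref{cbinv}, the second component of the second equation says that $W\psi_2=0$. Thus $\psi_2=0$. By \eqref{cb}, the first component of the first equation reads $\frac1{2\iu}\psi_1+\frac12(1-y)\psi_2=0$. Thus $\psi_1=0$, contradicting the choice of $m$.

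We now use the counting argument of \cite{DeS}. Let $\Pi=\chi_{\{E\}}(H_\la)$ and suppose that $\cT(\Pi)>0$. For a box $\Lambda$ of side $L$, the space $\chi_\Lambda\Ran\Pi$ has dimension at least $\Tr(\chi_\Lambda\Pi\chi_\Lambda)$. By the ergodic theorem, this is almost surely asymptotic to $\cT(\Pi)L^2$. Vanishing on the two outermost layers of $\Lambda$ imposes only $O(L)$ linear conditions. For large $L$, there is therefore a $\psi\in\Ran\Pi$ which vanishes on these layers and has $\chi_\Lambda\psi\ne0$. Then $\chi_\Lambda\psi$ is a solution with finite support, which is impossible. So $\Pi=0$ almost surely.

Theorem \ref{duality}(2) now gives DD at all the listed points. Since condition (a) of Definition \ref{insulating} holds there, (b) or (c) must fail. The last assertion of the corollary is Theorem \ref{duality}(1) combined with \eqref{inversion}.
\end{proof}

\appendix
\section*{Appendix: unbounded potentials}

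We complete the proof of Lemma \ref{schur}; this is needed for Cauchy disorder. For a covariant potential $W$, let $W_m$ be obtained by replacing each entry $w\neq0$ by $\sgn(w)\min\{\max\{|w|,1/m\},m\}$. If $W$ has no zero entry, then $(W_m)^{-1}=(W^{-1})_m$.

For non-real $z$ we have $\norm{(W_m-z)^{-1}-(W-z)^{-1}}\to0$. Let $H=M+W$ be a Hamiltonian and put $H_m=M+W_m$. A Neumann series for $|\operatorname{Im}z|>\norm M$ shows that $H_m\to H$ in the norm resolvent sense, uniformly in $\omega$. In particular, $H$ is gapped if and only if $\norm{H_m^{-1}}$ is bounded for large $m$, and then $H_m^{-1}\to H^{-1}$ in norm.

Suppose that $H$ is gapped. We show that $c(H_m)=c(H)$ for large $m$. In the formula
\begin{equation*}
\arctan H-\arctan W=\frac12\int_{|t|>1}\big[(H-\iu t)^{-1}-(W-\iu t)^{-1}\big]\,\di t ,
\end{equation*}
and in its analogue for $H_m$ and $W_m$, the integrand has norm at most $\norm M/t^2$. Also $\arctan W_m\to\arctan W$ in norm. By dominated convergence, $\arctan H_m\to\arctan H$ in norm. Outside a common gap around $0$, the function $\chi_{(-\infty,0)}$ agrees with $\frac12-\frac1\pi\arctan+f$ for some continuous $f$ vanishing at infinity. Norm resolvent convergence gives $f(H_m)\to f(H)$ in norm. So the negative spectral projections converge in norm, and Proposition \ref{props}(4) gives $c(H_m)=c(H)$ for large $m$.

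In Lemma \ref{schur}(1), truncate the potential of $A$ in this way. The corresponding operators $Y_m$ converge to $Y$ in norm, and their inverses converge by \eqref{wood}. Hence \eqref{wood} and \eqref{inertia} pass to the limit. In Part 2, formula \eqref{wood2} for $W_m$ bounds $\norm{(M+W_m)^{-1}}$ uniformly for large $m$. So $M+W$ is gapped, and \eqref{wood2} and \eqref{inertia2} pass to the limit as well. \qed

\end{document}
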